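\documentclass[letterpaper, 10 pt, conference]{ieeeconf}
\let\labelindent\relax
\usepackage{amsmath,amssymb,amsfonts,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\aL}{\mathbf{a}(\mathcal{L})}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{\LARGE \bf A sharp contraction criterion for global synchronization of non-diffusively coupled networks in arbitrary norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many networks, including neurons joined by chemical synapses, interact through \textit{non-diffusive} coupling, which remains active when all nodes agree. Ndow and Aminzare proposed a contraction test for their global synchronization in weighted $L^2$ norms and left other norms open. We show that their test does not ensure global synchronization, and we prove a criterion that does. It allows any norm, any continuously differentiable pairwise coupling, and time-varying digraphs with constant in-degree. We also prove a converse: optimized over norms, the criterion is necessary and sufficient for the robust synchronization of all networks with given Jacobian values and a given norm bound on the graph. In its small-gain form, the sharp constant for each norm is the Banach--Mazur distance from that norm to Euclidean space. We apply the results to synaptically coupled Hindmarsh--Rose and FitzHugh--Nagumo neurons, including arbitrarily large networks of bounded degree whose synchronous state oscillates.
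\end{abstract}

\section{Introduction}\label{sec:intro}

Our aim is to decide when a network synchronizes from every initial condition, using only the equations of one node and a small amount of information about the graph. The motivation comes from neuronal networks. A chemical synapse contributes a function of the postsynaptic voltage multiplied by a function of the presynaptic voltage. This term survives when all voltages agree, so the coupling is \textit{non-diffusive}. It can produce a collective rhythm in cells that would rest in isolation.
\medskip

For \textit{diffusive} coupling, global criteria in weighted $L^2$ norms are classical \cite{WangSlotine,Wu,Arcak}, and other norms are studied in \cite{AminzareSontag,Jafarpour}. Global results for the Kuramoto model on expanders are given in \cite{Abdalla}. For non-diffusive coupling, linearization gives local criteria \cite{Belykh,Bauer}. Global criteria are available through the projected Jacobian of the whole network \cite{PhamSlotine}, and for special architectures such as quorum sensing \cite{RussoSlotine} and circulant graphs \cite{ShihTseng}. The closest work is that of Ndow and Aminzare \cite{NA}. They state a single-node test for general pairwise coupling on digraphs and ask for an extension to non-$L^2$ norms. Their argument keeps only first-order terms at the synchronization manifold, and Example~\ref{ex:counter} below shows that the global conclusion can fail.
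\medskip

This paper corrects that test, extends it to all norms, and proves that the extension is optimal. Theorem~\ref{thm:main} is the global criterion. Theorem~\ref{thm:converse} shows that no robust criterion based on the same data can be better. Theorem~\ref{thm:BM} determines the exact small-gain threshold in every norm.

Several of our tools are known. Freezing the presynaptic states is in the spirit of partial contraction \cite{WangSlotine}. Treating a graph as a norm-bounded uncertainty with a matrix multiplier appears, for example, in \cite{Sundararajan}. Our separation arguments follow the lossless S-procedure \cite{MegretskiTreil,Shamma} and the duality theory of factorization through Hilbert space \cite{Pisier}. The norm in the converse is an available storage \cite{Willems}, as in the gain analysis of switched systems \cite{HirataHespanha}. The main new device is Lemma~\ref{lem:realize}, which embeds a family of different linear systems in a network of \textit{identical} nonlinear nodes.

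Section~\ref{sec:prelim} sets up the problem, and Section~\ref{sec:results} contains the theorems. Neuronal networks are treated in Section~\ref{sec:neurons}, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

We study $N\ge2$ systems coupled with strength $\sigma>0$:
\begin{equation}\label{eq:network}
\dot X_i=F(X_i)+\sigma\sum_{j=1}^N\alpha_{ij}H(X_i,X_j).
\end{equation}

\textbf{Intrinsic and coupling dynamics.} The states lie in an open convex set $C\subset\RR^n$. The maps $F\colon C\to\RR^n$ and $H\colon C\times C\to\RR^n$ are continuously differentiable, and $D_1H$, $D_2H$ are the partial Jacobians of $H$. We impose no sign or diagonal structure on them. The coupling is \textit{additive} if $H(x,y)=G(y)$.

\textbf{Network topology.} The adjacency matrix $\mathcal A=[\alpha_{ij}]$ is nonnegative and may be asymmetric or have loops. Unless the network is called \textit{autonomous}, $\mathcal A$, $F$, $H$ and their Jacobians may depend continuously on time. We suppress this dependence, and all hypotheses are meant for all $t$. As in \cite{NA}, the following assumption makes the synchronization manifold invariant.
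\medskip

\begin{assumption}\label{as:k}
Every row of $\mathcal A$ sums to the same constant $k>0$.
\end{assumption}
\medskip

\textbf{Norms and logarithmic norms.} We write $|\cdot|$ for the Euclidean and spectral norms, and $|x|_R^2=x^\top Rx$. The symbol $\|\cdot\|$ denotes an arbitrary norm on $\RR^n$, with dual $\|\cdot\|_*$, and also its induced matrix norm. The subdifferential of $\frac12\|\cdot\|^2$ is
\[
\partial(\xi)=\{p:\ p^\top\xi=\|\xi\|^2,\ \|p\|_*=\|\xi\|\},
\]
and $\partial(s\xi)=s\,\partial(\xi)$ for real $s$. The right derivative of $\frac12\|\cdot\|^2$ at $\xi$ in direction $v$ is $\max_{p\in\partial(\xi)}p^\top v$. The logarithmic norm is
\[
\mu[J]=\max\{p^\top J\xi:\ \|\xi\|=1,\ p\in\partial(\xi)\}.
\]
We write $\mu_P$ when the norm is $|\cdot|_P$ with $P\succ0$.

\textbf{Synchronization.} The distance from $X$ to the synchronization manifold is
\begin{equation}\label{eq:dist}
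d(X)=\min_{z\in\RR^n}\Big(\sum_{i=1}^N\|X_i-z\|^2\Big)^{1/2}.
\end{equation}
The network \textit{synchronizes} if $d(X(t))\to0$ for every solution that stays in $C^N$ for all $t\ge0$.
\medskip

\begin{assumption}\label{as:center}
For each $X\in C^N$, some minimizer in Eq.~\eqref{eq:dist} lies in $C$.
\end{assumption}
\medskip

This holds for every norm if $C=\RR^n$. It holds for every convex $C$ in a weighted $L^2$ norm, where the minimizer is the mean. It also holds for boxes and absolute norms, since each coordinate of $z$ can be clipped to the range of the data.

\textbf{Algebraic connectivity and graph radius.} Let the columns of $Q$ be an orthonormal basis of $\one^\perp$, and let $\mathcal L=kI-\mathcal A$. The algebraic connectivity $\aL$ is the least eigenvalue of the symmetric part of $Q^\top\mathcal LQ$ \cite{Wu}.
\medskip

\begin{definition}
The \textit{radius} of the digraph about $\theta\in\RR$ is
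\[
r_\theta=|Q^\top\mathcal AQ-\theta I|.
\]
\end{definition}
\medskip

For an undirected graph, $r_\theta\le r$ means that the nontrivial adjacency eigenvalues lie in $[\theta-r,\theta+r]$. Let $B=Q^\top\mathcal AQ$ and $h=-1/\theta>0$. Then $\theta+r_\theta=(|I+hB|-1)/h$, which tends to the Euclidean logarithmic norm of $B$. Hence
\begin{equation}\label{eq:limit}
\lim_{\theta\to-\infty}(\theta+r_\theta)=k-\aL.
\end{equation}

\textbf{Main goal.} Theorem~1 of \cite{NA} assumes that $D_2H$ is nonnegative and diagonal, with $PD_2H+D_2HP\succeq0$. It asserts synchronization whenever $\sup_C\mu_P[\mathbf A(x)]<0$, where
\begin{equation}\label{eq:NA}
\begin{split}
\mathbf A(x)={}&DF(x)+\sigma kD_1H(x,x)\\
&+\sigma(k-\aL)D_2H(x,x).
\end{split}
\end{equation}
This fails already for two nodes with excitatory synapses.
\medskip

\begin{example}\label{ex:counter}
Take $C=(-2,2)$, $\sigma=1$, and two nodes joined by one undirected edge, so that $k=1$ and $\aL=2$. Let
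\begin{align*}
H(x,y)&=(2-x)(12+4y-y^2),\\
F(x)&=-24+\tfrac{56}{3}x-2x^2+\tfrac13x^3.
\end{align*}
Then $D_1H<0<D_2H$ on $C\times C$, and
\[
\mathbf A(x)=F'(x)-(20-4x+x^2)=-\tfrac43.
\]
However, $F(1)=-7=-H(1,-1)$ and $F(-1)=-45=-H(-1,1)$. Thus $(1,-1)$ is a non-synchronous equilibrium. Subtracting $100\,\mathrm{sgn}(x)\max(|x|-1,0)^2$ from $F$ keeps this equilibrium and the bound $\mathbf A\le-\frac43$, and makes $C^2$ forward invariant.
\end{example}
\medskip

A global test must therefore see the coupling away from the diagonal. We use the \textit{Jacobian pairs} $(\mathbf A_\theta,\mathbf K)$, defined for $x,y,z\in C$ by
\begin{align*}
\mathbf A_\theta(x,y,z)&=DF(x)+\sigma kD_1H(x,y)+\theta\,\mathbf K(x,z),\\
\mathbf K(x,z)&=\sigma D_2H(z,x).
\end{align*}
For $\theta=k-\aL$ we have $\mathbf A_\theta(x,x,x)=\mathbf A(x)$.
\medskip

\begin{definition}
Let $\JJ$ be a set of pairs of $n\times n$ matrices. A network is of \textit{class} $(\JJ,\theta,r)$ if it satisfies Assumption~\ref{as:k}, $r_\theta\le r$, and all its Jacobian pairs lie in $\JJ$.
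\end{definition}
\medskip

Our goal is to determine which classes synchronize.

\section{Main Results}\label{sec:results}

For a norm $\|\cdot\|$, define the rate
\begin{equation}\label{eq:rate}
c_{\|\cdot\|}=\inf_{S\succ0}\,\sup\Big[p^\top J\xi+\frac r2\big(|p|_S^2+|K\xi|_{S^{-1}}^2\big)\Big].
\end{equation}
The supremum is over $(J,K)\in\JJ$, $\|\xi\|=1$ and $p\in\partial(\xi)$. This formula does not involve $N$.
\medskip

\begin{theorem}\label{thm:main}
Let Eq.~\eqref{eq:network} be of class $(\JJ,\theta,r)$. Let $\|\cdot\|$ be any norm for which Assumption~\ref{as:center} holds and $c=c_{\|\cdot\|}$ is finite. Then every solution satisfies
\begin{equation}\label{eq:estimate}
d(X(t))\le e^{ct}\,d(X(0))
\end{equation}
while it remains in $C^N$. In particular, $c<0$ implies global exponential synchronization.
\end{theorem}
\medskip

\begin{proof}
The bracket in Eq.~\eqref{eq:rate} is continuous and convex in $(J,K)$, so we may replace $\JJ$ by its closed convex hull. Fix $c'>c$ and an $S\succ0$ for which the supremum is at most $c'$. Let $V=\frac12d(X)^2$.

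Fix a time $t$ and a minimizer $z\in C$ in Eq.~\eqref{eq:dist}. Put
\[
e_i=X_i-z,\qquad u_i=\sigma\big(H(z,X_i)-H(z,z)\big).
\]
With $x_i(s)=z+se_i$, define
\begin{align*}
J_i&=\sum_j\frac{\alpha_{ij}}{k}\int_0^1\mathbf A_\theta(x_i(s),X_j,z)\,ds,\\
K_i&=\int_0^1\mathbf K(x_i(s),z)\,ds.
\end{align*}
The pair $(J_i,K_i)$ is an average of Jacobian pairs, so it lies in $\JJ$. The fundamental theorem of calculus gives $K_ie_i=u_i$ and
\begin{align*}
J_ie_i={}&F(X_i)-F(z)+\theta u_i\\
&+\sigma\sum_j\alpha_{ij}\big(H(X_i,X_j)-H(z,X_j)\big).
\end{align*}
We therefore have the exact identity
\[
\dot X_i=F(z)+\sigma kH(z,z)+J_ie_i+\sum_j(\alpha_{ij}-\theta\delta_{ij})u_j.
\]
Subtract from the last sum its average over $i$, and call the result $w_i$. Then
\[
\dot X_i=\zeta+J_ie_i+w_i,
\]
where $\zeta$ does not depend on $i$. Moreover, $w=(T\otimes I_n)u$ with $T=QQ^\top(\mathcal A-\theta I)$. Assumption~\ref{as:k} gives $T\one=0$, so $|T|=r_\theta\le r$. Hence
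\[
\sum_i|w_i|_{S^{-1}}^2\le r^2\sum_i|K_ie_i|_{S^{-1}}^2.
\]

For $h\ge0$ we have $V(t+h)\le\frac12\sum_i\|X_i(t+h)-z-h\zeta\|^2$, with equality at $h=0$. For suitable $p_i\in\partial(e_i)$, the upper right Dini derivative thus satisfies
\begin{align*}
D^+V&\le\sum_ip_i^\top(J_ie_i+w_i)\\
&\le\sum_i\Big[p_i^\top J_ie_i+\frac r2\big(|p_i|_S^2+|K_ie_i|_{S^{-1}}^2\big)\Big]\\
&\le c'\sum_i\|e_i\|^2=2c'V.
\end{align*}
The second line uses the Cauchy--Schwarz and arithmetic--geometric mean inequalities. The third uses homogeneity. Since $V$ is continuous, $V(t)\le e^{2c't}V(0)$. Now let $c'\downarrow c$.
\end{proof}
\medskip

We next show that Theorem~\ref{thm:main} cannot be improved. Let $\JJ^\varepsilon$ consist of the pairs $(J+E,K+E')$ with $(J,K)\in\JJ$ and $|E|,|E'|\le\varepsilon$. Let $c_*$ be the infimum of $c_{\|\cdot\|}$ over all norms on $\RR^n$. For nonempty compact $\JJ$ this number is finite, because $c_{\|\cdot\|}\ge\mu[J]$ for $(J,K)\in\JJ$ and $\mu[J]$ is at least the spectral abscissa of $J$.
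\medskip

\begin{theorem}\label{thm:converse}
Let $\JJ$ be nonempty, compact and convex. Let $\theta\in\RR$, $r>0$ and $C=\RR^n$.
\begin{enumerate}[label=(\roman*),leftmargin=7mm]
\item For every norm, every $c<c_{\|\cdot\|}$ and every $\varepsilon>0$, some autonomous network of class $(\JJ^\varepsilon,\theta,r)$ violates Eq.~\eqref{eq:estimate}.
\item For every $\varepsilon>0$, some time-varying network of class $(\JJ^\varepsilon,\theta,r)$ has a solution with $\inf_{t\ge0}e^{-c_*t}d(X(t))>0$.
\item We have $c_*<0$ if and only if, for some $\varepsilon>0$, every network of class $(\JJ^\varepsilon,\theta,r)$ synchronizes.
\end{enumerate}
The networks in (i) and (ii) have additive coupling.
\end{theorem}
\medskip

The proof uses two lemmas. The first restates Eq.~\eqref{eq:rate} as a dissipation inequality.
\medskip

\begin{lemma}\label{lem:diss}
Let $r>0$ and $R\succeq0$. Suppose that
\begin{equation}\label{eq:diss}
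p^\top(J\xi+w)+\tfrac12\big(r^2|K\xi|_R^2-|w|_R^2\big)\le c\|\xi\|^2
\end{equation}
for all $(J,K)\in\JJ$, $\xi\ne0$, $p\in\partial(\xi)$ and $w\in\RR^n$. Then $c_{\|\cdot\|}\le c$.
\end{lemma}
\medskip

\begin{proof}
If $R\xi=0$ for some $\xi\neq0$, then $w=s\xi$ violates Eq.~\eqref{eq:diss} for large $s$. So $R\succ0$. Take $w=R^{-1}p$ and $S=(rR)^{-1}$.
\end{proof}
\medskip

The second lemma constructs networks. It places different linear systems at widely separated amplitudes of one nonlinear vector field. Smaller amplitudes receive more nodes, so that all the systems carry equal weight. Write
\[
\Delta_\eta(\xi,w,K)=r^2(K\xi)(K\xi)^\top+\eta|\xi|^2I-ww^\top.
\]

\begin{lemma}\label{lem:realize}
In the setting of Theorem~\ref{thm:converse}, let $\varepsilon>0$ and $0\le\eta\le(r\varepsilon/(2n))^2$. For $j=1,\dots,m$, let $\xi_j\ne0$, $w_j$ and $(J_j,K_j)\in\JJ$ be continuous functions of $t$ with a common period. Suppose that
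\[
\sum_j\Delta_\eta(\xi_j,w_j,K_j)\succ0\quad\text{for all }t.
\]
Then there is an additively coupled network of class $(\JJ^\varepsilon,\theta,r)$ whose nodes have labels $j(i)$ and constant scales $s_i\ne0$ such that:
\begin{enumerate}[label=(\alph*),leftmargin=7mm]
\item $\sum_{j(i)=j}s_i=0$ for each $j$, and $\sum_{j(i)=j}s_i^2$ is the same for all $j$;
\item at time $t$ and state $X_i=s_i\xi_{j(i)}(t)$, the vector field at node $i$ is $s_i(J_j\xi_j+w_j)(t)$, where $j=j(i)$.
\end{enumerate}
Constant data give a smooth autonomous network. If $\sum_jw_j(K_j\xi_j)^\top=0$, the graph can be taken undirected.
\end{lemma}
\medskip

\begin{proof}
\textit{Step 1: removing $\eta$.} Let $E_{ab}$ be the matrix units. Replace each datum by $2n^2$ copies in which $K_j$ becomes $K_j\pm(n\sqrt\eta/r)E_{ab}$. The average of $\Delta_0$ over the copies is the original $\Delta_\eta$, and the average of $w_j(K_j\xi_j)^\top$ is unchanged. Properties (a) and (b) for the copies imply them for the original data. We may thus assume that $\eta=0$ and $(J_j,K_j)\in\JJ^{\varepsilon/2}$.

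\textit{Step 2: the nodes.} Fix a smooth partition of unity $\chi_1,\dots,\chi_m$ on $\RR$, constant on $(-\infty,1]$ and on $[m,\infty)$, with $\chi_j=1$ on $[j-\frac14,j+\frac14]$. For an integer $M\ge2$, put $\psi_j(x)=\chi_j(\log|x|/\log M)$. These functions are constant near $0$ and so extend smoothly to $\RR^n$. Define
\[
\Phi(x)=\sum_j\psi_j(x)J_jx,\qquad G(x)=\sum_j\psi_j(x)K_jx.
\]
Since $|x|\,|\nabla\psi_j(x)|\le\sup|\chi_j'|/\log M$, we have
\[
(D\Phi,DG)=\sum_j\psi_j\cdot(J_j,K_j)+O(1/\log M)
\]
uniformly in $x$ and $t$. By convexity, this pair lies in $\JJ^\varepsilon$ for large $M$. The functions $\log|\xi_j(t)|$ are bounded, so for large $M$ we also have $\psi_j(\pm M^j\xi_j(t))=1$ for all $t$.

Fix such an $M$. Set $\sigma=1$, $H(x,y)=G(y)$ and $F=\Phi-\theta G$. The Jacobian pairs are then $(D\Phi(x),DG(x))$.

\textit{Step 3: the graph.} For each label $j$, take $M^{2(m-j)}$ nodes with scale $M^j$ and equally many with scale $-M^j$. This gives (a). Let $Y$ and $W$ be the $N\times n$ matrices with rows $s_i(K_j\xi_j)^\top$ and $s_iw_j^\top$, where $j=j(i)$. By (a) and the hypothesis,
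\[
\one^\top Y=\one^\top W=0,\qquad W^\top W\prec r^2Y^\top Y.
\]
Hence $T=W(Y^\top Y)^{-1}Y^\top$ is continuous in $t$ and satisfies
\[
TY=W,\qquad T\one=0,\qquad |T|\le r.
\]
If $\sum_jw_j(K_j\xi_j)^\top=0$, then $Y$ and $W$ have orthogonal ranges. In that case $T+T^\top$ has the same three properties, and we use it in place of $T$. Put
\[
\mathcal A=\theta I+T+(|\theta|+r+1)\one\one^\top.
\]
This matrix has positive entries, a constant row sum, and $r_\theta\le r$. At the state in (b), the rows of $Y$ are $G(X_i)^\top$, and $\mathcal AY=\theta Y+W$. The vector field at node $i$ is therefore $\Phi(X_i)+s_iw_j=s_i(J_j\xi_j+w_j)$.
\end{proof}
\medskip

\noindent\textit{Proof of Theorem~\ref{thm:converse}.}
Put $\eta=(r\varepsilon/(2n))^2$. We use the following form of the separation theorem. If a convex cone is disjoint from an open convex cone, then some nonzero linear functional is nonpositive on the first and nonnegative on the second.
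\smallskip

\textit{Part (i).} Consider the convex cone of finite sums of pairs
\[
\big(p^\top(J\xi+w)-c\|\xi\|^2,\ \Delta_\eta(\xi,w,K)\big),
\]
with the variables ranging as in Lemma~\ref{lem:diss}. Suppose that no element has both a positive first entry and a positive definite second entry. Separation then gives $\tau\ge0$ and $R\succeq0$, not both zero, such that
\[
\tau\big(p^\top(J\xi+w)-c\|\xi\|^2\big)+\tfrac12\tr(R\Delta_\eta)\le0
\]
throughout. Since $\Delta_\eta\succ0$ when $w=0$, we must have $\tau>0$. Dividing by $\tau$ gives Eq.~\eqref{eq:diss} with $R/\tau$, so $c_{\|\cdot\|}\le c$, a contradiction.

We thus obtain constant data with $\sum_j\Delta_\eta(\xi_j,w_j,K_j)\succ0$ and
\[
\sum_jp_j^\top(J_j\xi_j+w_j)>c\sum_j\|\xi_j\|^2.
\]
Start the network of Lemma~\ref{lem:realize} at $X_i(0)=s_i\xi_{j(i)}$. The vectors $\hat p_i=s_ip_{j(i)}\in\partial(X_i(0))$ sum to zero by (a). The subgradient inequality therefore gives, for every $z$,
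\begin{align*}
\tfrac12\sum_i\|X_i(t)-z\|^2\ge{}&\tfrac12\sum_i\|X_i(0)\|^2\\
&+\sum_i\hat p_i^\top\big(X_i(t)-X_i(0)\big).
\end{align*}
At $t=0$ this shows that $d(X(0))^2=\sum_i\|X_i(0)\|^2$. It also shows that the lower right derivative of $\frac12d(X(t))^2$ at $0$ is at least $\sum_i\hat p_i^\top\dot X_i(0)$. By (a) and (b), this exceeds $c\,d(X(0))^2$. So Eq.~\eqref{eq:estimate} fails for small $t>0$.
\smallskip

\textit{Part (ii).} Let $B=(2+|c_*|+\max_\JJ|J|)^2$, and fix $c$ with
\begin{equation}\label{eq:choice}
0<c-c_*<\min\{1,\eta/(2B)\}.
\end{equation}
A \textit{schedule} is a piecewise constant map $(J,K)$ from a nontrivial compact interval to $\JJ$. A \textit{path} is a schedule together with a continuous, piecewise $C^1$ function $\xi$ on that interval. Its input is
\[
w=\dot\xi-(J-cI)\xi.
\]
A \textit{loop} is a path with $\xi=0$ at both ends. We claim that some loop satisfies
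\begin{equation}\label{eq:loop}
\int\Delta_\eta(\xi,w,K)\,dt\succ0.
\end{equation}

Suppose not. Loops can be scaled and concatenated, so their integrals form a convex cone. Separation gives $R\succeq0$ with $\tr R=1$ such that $\int q\,dt\le0$ on every loop, where
\[
q=r^2|K\xi|_R^2+\eta|\xi|^2-|w|_R^2.
\]
We use this inequality to build a norm whose rate is below $c_*$.

\textit{Step 1: free endpoints.} On a straight path between $0$ and $x$, traversed in unit time in either direction, $|w|_R^2\le B|x|^2$. Hence $\int q\ge-B|x|^2$ there. Since $c>c_*$, the matrix $J-cI$ is Hurwitz for each $(J,K)\in\JJ$.

Take any path that starts at $0$. Continue it with a fixed pair and $w=0$, so that $q\ge0$, until $\xi$ is as small as we wish. Then close it with a straight path. It follows that $\int q\le0$ on every path starting at $0$. By prepending a straight path, we get $\int q\le B|x|^2$ on every path starting at $x$.

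\textit{Step 2: a norm.} For a schedule $\omega$, let $U_\omega(x)$ be the supremum of $\int q$ over paths with that schedule starting at $x$. Step 1 and the choice $w=0$ give $U_\omega(0)=0$ and
\[
0<U_\omega(x)\le B|x|^2\qquad(x\ne0).
\]
For fixed $\omega$, the integral $\int q$ is a quadratic form in the function $\xi$. The map $(\xi,\xi')\mapsto(\xi+\xi',\xi-\xi')$ is a bijection from pairs starting at $(x,x')$ to pairs starting at $(x+x',x-x')$. Taking suprema in the parallelogram law yields
\[
U_\omega(x+x')+U_\omega(x-x')=2U_\omega(x)+2U_\omega(x').
\]
A locally bounded solution of this identity is a quadratic form. So each $U_\omega$ is a positive definite quadratic form, and
\[
\|x\|=\sup_\omega U_\omega(x)^{1/2}
\]
is a norm with $\|x\|^2\le B|x|^2$.

\textit{Step 3: its rate.} Fix $x$, $w$, $(J,K)\in\JJ$ and $p\in\partial(x)$, and put $v=(J-cI)x+w$. Follow $\xi(s)=x+sv$ for time $h$, and then follow any path. This gives
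\begin{align*}
\|x\|^2&\ge\int_0^hq\,ds+\|x+hv\|^2\\
&\ge\int_0^hq\,ds+\|x\|^2+2hp^\top v.
\end{align*}
Dividing by $2h$ and letting $h\downarrow0$, we obtain
\begin{align*}
&p^\top(Jx+w)+\tfrac12\big(r^2|Kx|_R^2-|w|_R^2\big)\\
&\qquad\le c\|x\|^2-\frac\eta2|x|^2\le\Big(c-\frac{\eta}{2B}\Big)\|x\|^2.
\end{align*}
Lemma~\ref{lem:diss} gives $c_*\le c-\eta/(2B)$, contrary to Eq.~\eqref{eq:choice}. The claim follows.

\textit{Step 4: the network.} Extend a loop satisfying Eq.~\eqref{eq:loop} periodically, with period $\tau$, and mollify $\xi$, $J$ and $K$. The mollified pairs stay in the convex set $\JJ$. The functions $\xi,\dot\xi,J,K$ are approximated boundedly and almost everywhere, so Eq.~\eqref{eq:loop} persists for a fine mollification, with $w$ recomputed from its definition.

We can also make $\xi$ nowhere zero. If $n\ge2$, its image has measure zero, and we subtract a small vector outside that image. If $n=1$, we replace $\xi$ by $(\xi^2+\delta^2)^{1/2}$. As $\delta\to0$, the integrand then converges boundedly almost everywhere to the original one, because $\dot\xi=0$ almost everywhere on $\{\xi=0\}$.

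Let $(\xi_j,w_j,J_j,K_j)(t)=(\xi,w,J,K)(t+j\tau/m)$. Riemann sums of a continuous periodic function converge uniformly in the shift. These data therefore satisfy Lemma~\ref{lem:realize} for large $m$. Put $\Xi_i(t)=s_i\xi_{j(i)}(t)$. By (b), the vector field of the resulting network at $\Xi(t)$ is $\dot\Xi+c\,\Xi$.

Replace $F(t,x)$ by $e^{ct}F(t,e^{-ct}x)$, and do the same for $G$. The set of Jacobian pairs is unchanged, and $X=e^{ct}\Xi$ is now a solution. The function $d(\Xi(t))$ is continuous and periodic. It is positive because the $\Xi_i$ are nonzero and sum to zero. Since $c>c_*$, part (ii) follows.
\smallskip

\textit{Part (iii).} If $c_*<0$, some norm and some $S$ make the supremum in Eq.~\eqref{eq:rate} negative. By compactness, it remains negative on $\JJ^\varepsilon$ for small $\varepsilon$, and Theorem~\ref{thm:main} applies. If $c_*\ge0$, part (ii) gives a non-synchronizing network for every $\varepsilon$. \hfill$\blacksquare$
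\medskip

Often one knows only a logarithmic norm bound and a Lipschitz bound. The threshold then has a closed form. Let $\kappa$ be the \textit{Banach--Mazur distance} from $(\RR^n,\|\cdot\|)$ to Euclidean space. This is the least number for which some $R\succ0$ satisfies
\begin{equation}\label{eq:BM}
\|x\|\le|x|_R\le\kappa\|x\|\quad\text{for all }x.
\end{equation}
It equals $1$ exactly for weighted $L^2$ norms. It equals $n^{|1/2-1/q|}$ for weighted $L^q$ norms and never exceeds $\sqrt n$ \cite{Tomczak}.
\medskip

\begin{theorem}\label{thm:BM}
Fix any norm, $\theta\in\RR$ and $\gamma,\ell,r>0$. Consider networks that satisfy Assumptions~\ref{as:k} and \ref{as:center} and the bounds
\[
\mu[\mathbf A_\theta]\le-\gamma,\qquad\|\mathbf K\|\le\ell,\qquad r_\theta\le r.
\]
\begin{enumerate}[label=(\roman*),leftmargin=7mm]
\item All of them satisfy Eq.~\eqref{eq:estimate} with $c=-\gamma+\kappa r\ell$. In particular, they synchronize if $\kappa r\ell<\gamma$.
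\item If $\kappa r\ell>\gamma$, one of them has a non-synchronous equilibrium. It can be chosen smooth and autonomous on $C=\RR^n$, with additive coupling and an undirected graph.
\end{enumerate}
\end{theorem}
\medskip

\begin{proof}
(i) Take $R$ as in Eq.~\eqref{eq:BM}. By duality, $|p|_{R^{-1}}\le\|p\|_*$. With $S=\kappa\ell R^{-1}$ and $\|\xi\|=1$, both $|p|_S^2$ and $|K\xi|_{S^{-1}}^2$ are at most $\kappa\ell$. Apply Theorem~\ref{thm:main}.

(ii) Choose $0<\ell'<\ell$ with $\kappa'=\gamma/(r\ell')<\kappa$. Consider the cone of finite sums of matrices $yy^\top-\kappa'^2\xi\xi^\top$ with $\|y\|=\|\xi\|>0$. Suppose that it contains no positive definite matrix. Separation gives a nonzero $R\succeq0$ with $|y|_R\le\kappa'|\xi|_R$ for all unit vectors $y$ and $\xi$. Then $R\succ0$, and a multiple of $R$ satisfies Eq.~\eqref{eq:BM} with $\kappa'$. This contradicts the minimality of $\kappa$.

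Hence there are vectors with $\|y_j\|=\|\xi_j\|>0$ and
\[
r^2\ell'^2\sum_jy_jy_j^\top\succ\gamma^2\sum_j\xi_j\xi_j^\top.
\]
Choose $p_j\in\partial(\xi_j)$. Use each $\xi_j$ twice, once with each sign in
\[
J_j=-\gamma I,\quad w_j=\gamma\xi_j,\quad K_j=\pm\ell'\,y_jp_j^\top/\|\xi_j\|^2.
\]
Then $\|K_j\|=\ell'$ and $K_j\xi_j=\pm\ell'y_j$. It follows that $\sum\Delta_0\succ0$ and $\sum w_j(K_j\xi_j)^\top=0$.

Apply Lemma~\ref{lem:realize} with $\eta=0$ and $\JJ=\{(-\gamma I,K):\|K\|\le\ell'\}$. Its construction gives $\Phi(x)=-\gamma x$, so $\mathbf A_\theta=-\gamma I$ exactly. For small $\varepsilon$ we also have $\|\mathbf K\|\le\ell$. By (a) and (b), the state $X_i=s_i\xi_{j(i)}$ is a non-synchronous equilibrium.
\end{proof}
\medskip

We now relate these results to earlier criteria. A singular $S\succeq0$, with its pseudoinverse, may be used in Eq.~\eqref{eq:rate} if its range contains the range of every $K$. To see this, use $S+\delta I$ and let $\delta\downarrow0$.

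\begin{description}[leftmargin=*]
\item[Weighted $L^2$ norms] For the norm $|\cdot|_P$ we have $p=P\xi$. Eq.~\eqref{eq:diss} becomes
\[
\begin{pmatrix}PJ+J^\top P-2cP+r^2K^\top RK&P\\P&-R\end{pmatrix}\preceq0,
\]
which is linear in $(P,R)$ and has size $2n$.
\medskip

\item[Linear diffusive or additive coupling] Suppose that the digraph is fixed, that $D_2H=D$ is constant, and that $PD$ is symmetric and positive semidefinite. Take $S=\sigma DP^{-1}$, so that $K\xi=Sp$. The rate is then at most
\[
\sup\mu_P\big[DF+\sigma kD_1H+\sigma(\theta+r_\theta)D\big].
\]
Letting $\theta\to-\infty$ and using Eq.~\eqref{eq:limit} gives $\sup\mu_P[\mathbf A]$. In this case Theorem~\ref{thm:main} recovers the rate stated in \cite{NA}, in agreement with the diffusive theory \cite{Wu}. (On undirected graphs, \cite{Arcak} does not need $PD$ to be symmetric.)
\medskip

\item[Nonlinear additive coupling] Take any norm that does not come from an inner product. Let $\theta=0$ and $r\ell<\gamma<\kappa r\ell$. The network of Theorem~\ref{thm:BM}(ii) satisfies $\mu[DF+\lambda DG]\le-\gamma+r\ell<0$ for every nontrivial adjacency eigenvalue $\lambda$, yet it does not synchronize. Thus the question in \cite{NA} cannot be answered by changing the norm in the test based on Eq.~\eqref{eq:NA}.
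\medskip

\item[Complete graphs] For $\mathcal A=\one\one^\top-I$ we have $r_{-1}=0$. The rate is $\sup\mu[\mathbf A_{-1}]$ in every norm. This extends the complete-graph criterion of \cite{AminzareSontag} to non-diffusive coupling.
\end{description}

\textbf{Some remarks and future directions}
\begin{enumerate}[label=\roman*),leftmargin=5.5mm]
\item Eq.~\eqref{eq:estimate} concerns the distance to the manifold, whereas \cite{NA} compares $X$ with one synchronous solution. Such a comparison follows, up to a constant factor, under a standard gap condition. Let $C=\RR^n$ and $f(x)=F(x)+\sigma kH(x,x)$. Suppose that $D_2H$ is bounded and $\mu[-Df]\le\lambda<-c$. Then $\dot X_1=f(X_1)+O(e^{ct})$. By Gronwall's inequality in backward time, the solution of $\dot x=f(x)$ with $x(T)=X_1(T)$ is within $O(\int_t^\infty e^{\lambda(s-t)+cs}ds)=O(e^{ct})$ of $X_1(t)$ on $[0,T]$. A subsequential limit as $T\to\infty$ gives the required solution.

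\item Optimality refers to the data $(\JJ,\theta,r)$. Lemma~\ref{lem:realize} chooses its own $N$ and $k$, and both can be large. A test that uses more information about a particular network can do better on that network.

\item Theorem~\ref{thm:converse}(ii) uses time-varying networks, and so does the necessity in part (iii). We do not know for which sets $\JJ$, beyond those in Theorem~\ref{thm:BM}, autonomous networks suffice. State-dependent norms and cluster synchronization are not treated here.
\end{enumerate}

\section{Application to neuronal networks}\label{sec:neurons}

Let the first coordinate of $X_i$ be the voltage $v_i$, and let
\[
H(X_i,X_j)=\big((V_s-v_i)\Gamma(v_j),0,\dots,0\big)^\top.
\]
Assume that, for some $\ell>0$ and all voltages $v,v'$ occurring in $C$,
\[
\Gamma(v)\ge\Gamma_0,\qquad0\le(V_s-v)\Gamma'(v')\le\ell.
\]
For a fixed digraph satisfying Assumption~\ref{as:k}, define
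\[
\nu=\min_\theta\max\{r_\theta/2,\ \theta+r_\theta\},\qquad g=\sigma(k\Gamma_0-\nu\ell).
\]
Taking $\theta=0$ shows that $\nu\le r_0$. For many undirected graphs, $\nu$ is determined by the algebraic connectivity. Suppose that $\lambda=k-\aL$ is positive and that no adjacency eigenvalue is below $-3\lambda$. Then $\nu=\lambda$, because $\theta+r_\theta\ge\lambda$ always and $r_{-\lambda}=2\lambda$.
\medskip

\begin{corollary}\label{cor:syn}
Let $E=\diag(1,0,\dots,0)$ and $P=\diag(1,P')\succ0$. Then Eq.~\eqref{eq:estimate} holds in the norm $|\cdot|_P$ with $c=\sup_C\mu_P[DF-gE]$.
\end{corollary}
\medskip

\begin{proof}
Take a minimizing $\theta$, $r=r_\theta$ and $S=\sigma\ell E$. Here $\mathbf K=\sigma hE$ with $h\in[0,\ell]$. The bracket in Eq.~\eqref{eq:rate} is at most
\[
\xi^\top P\,DF\,\xi+\sigma\xi_1^2\Big[-k\Gamma_0+\theta h+\frac{r_\theta}2\Big(\ell+\frac{h^2}\ell\Big)\Big].
\]
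The last bracket is convex in $h$. Its values at $h=0$ and $h=\ell$ are at most $-k\Gamma_0+\nu\ell$. Theorem~\ref{thm:main} completes the proof.
\end{proof}
\medskip

In the two models below, the parameter names are the customary ones and are unrelated to earlier notation.

\subsection{\textbf{Networks of Hindmarsh--Rose neurons}}

The intrinsic dynamics are
\begin{align*}
\dot v&=\alpha v^2-v^3-w-u,\\
\dot w&=\beta v^2-w,\qquad\dot u=\epsilon(\gamma v+\delta-u),
\end{align*}
with $\beta,\gamma,\epsilon>0$.
\medskip

\begin{corollary}
Suppose that the voltages in $C$ are bounded. The Hindmarsh--Rose network synchronizes exponentially if
\[
\sigma(k\Gamma_0-\nu\ell)>(|2\alpha-\beta|+\beta)^2/12.
\]
\end{corollary}
\medskip

\begin{proof}
Take $P=\diag(1,q,1/(\epsilon\gamma))$ with $0<q<3/\beta^2$. Then $\xi^\top P(DF-gE)\xi$ equals
\[
(2\alpha v-3v^2-g)\xi_1^2+(2q\beta v-1)\xi_1\xi_2-q\xi_2^2-\xi_3^2/\gamma.
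\]
This form is negative definite when
\[
g>(2\alpha-\beta)v-(3-q\beta^2)v^2+\frac1{4q}.
\]
The maximum of the right side over $v$ is
\[
\frac{(2\alpha-\beta)^2}{4(3-q\beta^2)}+\frac1{4q},
\]
whose infimum over $q$ is $(|2\alpha-\beta|+\beta)^2/12$. For a suitable $q$, the form is thus negative definite, uniformly for bounded $v$. Apply Corollary~\ref{cor:syn}.
\end{proof}

\subsection{\textbf{Networks of FitzHugh--Nagumo neurons}}

The intrinsic dynamics, with $\epsilon,b>0$, are
\[
\dot v=v-v^3/3-a-w+I,\qquad\dot w=\epsilon(v-bw).
\]

\begin{corollary}\label{cor:FN}
The FitzHugh--Nagumo network satisfies Eq.~\eqref{eq:estimate} with $c=\max\{1-g,-\epsilon b\}$. It synchronizes exponentially if $\sigma(k\Gamma_0-\nu\ell)>1$.
\end{corollary}
\medskip

\begin{proof}
For $P=\diag(1,1/\epsilon)$ we have
\[
\xi^\top P(DF-gE)\xi=(1-v^2-g)\xi_1^2-b\xi_2^2\le c\,|\xi|_P^2.
\]
Apply Corollary~\ref{cor:syn}.
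\end{proof}
\medskip

The thresholds for sigmoidal synapses in \cite{NA} replace $k-\aL$ by $k$ in Eq.~\eqref{eq:NA}. They therefore make the synchronous equation itself contracting on the assumed voltage range, which excludes periodic orbits in that range. Our criterion allows such orbits, as the next example shows.
\medskip

\begin{example}
Take $b=0.1$, $\epsilon=0.08$, $V_s=35$, $I-a=-122.5$, $\sigma k=7$ and $\Gamma(v)=1/(1+e^{-v/10})$. We claim that on every digraph with $\nu\le k/6$, \textit{all} solutions in $\RR^{2N}$ synchronize exponentially.

We first find an absorbing set. Note that $0<\Gamma'\le\frac1{40}$ and $|\Gamma(v)-\frac12|\le|v|/40$. Let $\rho=\max_i\max\{|v_i|,|w_i|/11\}$, and suppose that $\rho\ge7$. The bias and the synaptic input of node $i$ add up to $7[(35-v_i)\bar\Gamma-17.5]$, where $\bar\Gamma>0$ and $|\bar\Gamma-\frac12|\le\rho/40$. If $|v_i|=\rho$, then
\[
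\frac{d}{dt}|v_i|\le\rho\Big[12-\frac{\rho^2}3+7\Big(\frac38+\frac\rho{40}\Big)\Big]\le-0.4\rho.
\]
If $|w_i|=11\rho$, then $\frac d{dt}|w_i|\le-0.008\rho$. Every solution therefore enters $\{\rho<7\}$ and stays there.

On this set we may take $\Gamma_0=13/40$ and $\ell=42/40$. Hence $g\ge7(13-7)/40=1.05$, and Corollary~\ref{cor:FN} proves the claim with $c=-0.008$.

Since $2\sqrt{143}<24$, Friedman's theorem \cite{Friedman} gives $r_0\le24$ for a random $144$-regular graph, with probability tending to one as $N\to\infty$. The claim thus covers arbitrarily large networks with fixed degree and fixed coupling strength.

Finally, consider the synchronous equation. A nonzero equilibrium would satisfy
\[
9+\frac{v^2}3=7\Big[35\,\frac{\Gamma(v)-\frac12}{v}-\Gamma(v)\Big]\le\frac{49}8,
\]
which is impossible. At the origin, the Jacobian has trace $\frac{29}8-0.008>0$ and determinant $0.08(1-\frac{29}{80})>0$, so the origin is repelling. By the Poincar\'e--Bendixson theorem, every other synchronous solution approaches a periodic orbit. In contrast, an uncoupled neuron has a single equilibrium, given by $v^3/3+9v=-122.5$. It has $v<-1$ and is therefore asymptotically stable.
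\end{example}

\section{Conclusion}\label{sec:conclusion}

Global synchronization under non-diffusive coupling cannot be decided from Jacobians on the synchronization manifold alone. Using Jacobians off the manifold, we obtained a single-node criterion that holds in every norm. After optimization over norms, it characterizes the robustly synchronizing classes $(\JJ,\theta,r)$. In a fixed norm, its small-gain form has the exact threshold $\kappa r\ell=\gamma$, where $\kappa$ is the Banach--Mazur distance to Euclidean space. For synaptically coupled neurons, the criterion gives explicit conditions that do not depend on network size and that allow the synchronous state to oscillate.

\end{document}
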